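\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator\sym{Sym}
\DeclareMathOperator\alt{Alt}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\agl{AGL}

\begin{document}

\title{A short proof for 2-intersecting permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Meagher and Razafimahatratra showed that a $2$-setwise intersecting
  family in $\sym(n)$ has at most $2(n-2)!$ members, and that a
  $2$-pointwise intersecting family has at most $(n-2)!$. They also
  described a module containing the characteristic vectors of the
  largest families. We give a simpler proof of these results, with
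  explicit weights on two conjugacy classes in the setwise case and on
  four in the pointwise case. It uses no general table of character
  values and no computer calculation. The module statement in the
  setwise case is false for $n=4$ and $n=5$; we prove it for every
  $n\geq 6$.
\end{abstract}


\maketitle

\section{Introduction}

Erd\H{o}s, Ko and Rado~\cite{EKR} showed that, when $n\geq 2k$, no
family of pairwise intersecting $k$-subsets of $\{1,\dots,n\}$ is
larger than the family of all $k$-subsets through a given point. Their
theorem has two natural analogues for permutations. A family
$\F\subseteq\sym(n)$ is \emph{$t$-pointwise intersecting} if any two
of its members agree on at least $t$ points. It is \emph{$t$-setwise
intersecting} if for all $\sigma,\tau\in\F$ some $t$-set $S$ has
$\sigma(S)=\tau(S)$. The pointwise and setwise stabilizers of a
$t$-set are examples, of sizes $(n-t)!$ and $t!(n-t)!$.

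Deza and Frankl~\cite{DF} proved that the first example is optimal
whenever $\sym(n)$ has a sharply $t$-transitive subgroup. This covers
$t=1$, and $t=2$ when $n$ is a prime power. For large $n$, both
questions were answered by spectral methods.

\begin{thm}[Ellis, Friedgut, Pilpel~\cite{EFP}; Ellis~\cite{Ellis}]
  Fix $t$. For all large enough $n$, a $t$-pointwise intersecting
  family in $\sym(n)$ has size at most $(n-t)!$, and a $t$-setwise
  intersecting family has size at most $t!(n-t)!$.
\end{thm}

Keller, Kupavskii, Lifshitz and Sheinfeld~\cite{KKLS} have since found
the pointwise maximum for every $t$, once $n$ exceeds an absolute
constant. For $t=2$, Meagher and Razafimahatratra~\cite{MR} obtained
both bounds without assuming that $n$ is large, together with
information on the case of equality. That information is the starting
point of the classification of the maximum $2$-pointwise intersecting
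families by Chase, Dafni, Filmus and Lindzey~\cite{CDFL}.

To state the two main theorems of~\cite{MR}, let $\chi^\lambda$ be the
irreducible character of $\sym(n)$ indexed by $\lambda\vdash n$, and
let $V_\lambda$ be the corresponding isotypic component of
$\C[\sym(n)]$. We write $v_\F$ for the characteristic vector of $\F$.

\begin{thm}\label{setwise}
  Let $n\geq 2$ and let $\F\subseteq\sym(n)$ be $2$-setwise
  intersecting. Then $|\F|\leq 2(n-2)!$. If $n\geq 6$ and equality
  holds, then $v_\F\in V_{[n]}\oplus V_{[n-1,1]}\oplus V_{[n-2,2]}$.
\end{thm}

In~\cite{MR} the second assertion is stated for $n\geq4$, but it fails
for $n=4$ and $n=5$. The normal Klein four-group in $\sym(4)$ and the
subgroup $\alt(4)$ of $\sym(5)$ both have order $2(n-2)!$, and each of
their elements fixes a $2$-set. They consist of even permutations, so
their characteristic vectors have a non-zero component in
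$V_{[1^n]}$. Both examples are known from the study of alternating
groups; see~\cite{Rmulti}. Thus Theorem~\ref{setwise} contains every
true case of the original statement.

\begin{thm}\label{pointwise}
  Let $n\geq 5$ and let $\F\subseteq\sym(n)$ be $2$-pointwise
  intersecting. Then $|\F|\leq (n-2)!$. If equality holds, then
  $v_\F\in V_{[n]}\oplus V_{[n-1,1]}\oplus V_{[n-2,2]}\oplus
  V_{[n-2,1,1]}$.
\end{thm}

Our aim is a simpler proof of these theorems. As
in~\cite{EFP,Ellis,MR}, we use the ratio bound with weights on
conjugacy classes. The proof in~\cite{MR} weights four classes for
Theorem~\ref{setwise} and draws on six for Theorem~\ref{pointwise}. It
selects the weights from three polytopes, and it relies on a
thirty-row table of character values. The cases $n\leq10$ and
$n\leq12$, respectively, are left to a computer.

Our weights for general $n$ solve the same linear equations as those
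of~\cite{MR}, but lie outside the open polytopes used there. Two
observations shorten the argument.
\begin{enumerate}
\item The weights need not exclude every unwanted module. Those that
  survive are removed afterwards by comparing an even class with an
  odd one (Lemma~\ref{parity}). This allows fewer classes and explicit
  weights, which in the pointwise case do not depend on the parity of
  $n$.
\item With six exceptions, a character of large degree is non-zero on
  at most one of the four classes used in the pointwise case
  (Lemma~\ref{long}). Its degree therefore has to exceed only the
  largest weight, rather than the sum of the weights. This brings the
  general argument down to $n=7$, and the smaller cases can be done by
  hand.
\end{enumerate}

Section~\ref{background} contains the form of the ratio bound that we
use, and Section~\ref{representations} contains the lemmas on
characters. Theorems~\ref{setwise} and~\ref{pointwise} are proved in
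Sections~\ref{proof-setwise} and~\ref{proof-pointwise}.

\section{Background}\label{background}

We treat the two problems together. A \emph{derangement} is a
permutation with at most one fixed point and, in the setwise problem,
also with no $2$-cycle. In either problem, $\F$ is \emph{intersecting}
exactly when no $\sigma^{-1}\tau$ with $\sigma,\tau\in\F$ is a
derangement. This property is preserved by \emph{translation}, that
is, by replacing $\F$ with $\pi\F$. Permutations are composed from
right to left.

Put $d_\lambda=\chi^\lambda(\id)$, and for a family $\F$ define
\[
  a_\lambda=\sum_{\sigma,\tau\in\F}\chi^\lambda(\sigma^{-1}\tau).
\]
These numbers are unchanged by translation, and $a_{[n]}=|\F|^2$. The
matrix $(\chi^\lambda(\sigma^{-1}\tau))_{\sigma,\tau\in\sym(n)}$ is
$n!/d_\lambda$ times the orthogonal projection onto $V_\lambda$. Hence
$a_\lambda\geq0$, with equality if and only if $v_\F$ has no component
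in $V_\lambda$. In that case $\sum_{\tau\in\F}\chi^\lambda(\tau)=0$.

The next lemma is the weighted ratio bound of Delsarte and Hoffman
(see~\cite{GM}), written in terms of characters.

\begin{lem}[Ratio bound]\label{ratio}
  Let $\F$ be intersecting. For every derangement $g$,
  \begin{equation}\label{zero}
    \sum_{\lambda\vdash n}a_\lambda\chi^\lambda(g)=0.
  \end{equation}
  Give each derangement $g$ a weight $\omega_g\geq0$, and set
  $m_\lambda=d_\lambda+\sum_g\omega_g\chi^\lambda(g)$. Then
  \begin{equation}\label{identity}
    m_{[n]}|\F|^2+\sum_{\lambda\neq[n]}m_\lambda a_\lambda=n!\,|\F|.
  \end{equation}
  In particular, if every $m_\lambda\geq0$, then
  $|\F|\leq n!/m_{[n]}$, and equality forces $a_\lambda=0$ for each
  $\lambda\neq[n]$ with $m_\lambda>0$.
\end{lem}

\begin{proof}
  By column orthogonality,
  $\sum_\lambda\chi^\lambda(\sigma^{-1}\tau)\chi^\lambda(g)$ is zero
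  unless $\sigma^{-1}\tau$ is conjugate to $g$, and it is $n!$ when
  both are the identity. Summing over $\sigma,\tau\in\F$
  gives~\eqref{zero}, and for $g=\id$ it gives
  $\sum_\lambda a_\lambda d_\lambda=n!\,|\F|$.
  Equation~\eqref{identity} is a linear combination of these.
\end{proof}

\section{Representations of $\sym(n)$}\label{representations}

We use the hook length formula and the following textbook facts;
see~\cite[Chapter~2]{JK}.
\begin{itemize}
\item The conjugate partition $\lambda'$ has
  $\chi^{\lambda'}=\sgn\cdot\chi^\lambda$.
\item (Branching rule.) $d_\lambda$ is the sum of $d_\mu$ over the
  partitions $\mu$ obtained by deleting a corner of $\lambda$.
\item (Murnaghan--Nakayama rule.) If $g$ consists of a $k$-cycle and a
  permutation $\bar g$ of the other points, then
  $\chi^\lambda(g)=\sum_\xi(-1)^{r(\xi)-1}
  \chi^{\lambda\setminus\xi}(\bar g)$. Here $\xi$ runs over the rim
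  hooks of length $k$, and $r(\xi)$ is the number of rows of $\xi$.
\item The rim hooks of length $k$ correspond to the cells of hook
  length $k$, and there are at most $n/k$ of them.
\end{itemize}

For $n\geq4$, the permutation characters on points, on $2$-sets and on
ordered pairs of distinct points are
\[
  \chi^{[n]}+\chi^{[n-1,1]},\qquad
  \chi^{[n]}+\chi^{[n-1,1]}+\chi^{[n-2,2]},\qquad
  \chi^{[n]}+2\chi^{[n-1,1]}+\chi^{[n-2,2]}+\chi^{[n-2,1,1]}.
\]
The characteristic vector of a coset of a stabilizer is a matrix entry
of the permutation representation. So the cosets of the setwise and
pointwise stabilizers of a $2$-set satisfy the conclusions of
Theorems~\ref{setwise} and~\ref{pointwise}, respectively.

For $n\geq6$, fix permutations $g_0,g_1,g_2,g_3$ with the cycle types
shown in Table~\ref{values}, and put $\eps=(-1)^{n-1}$. The character
values in the table follow from the three decompositions above. Also
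fix $h_0$ of type $(n-3,3)$ and, for $n\geq7$, $h_1$ of type
$(n-4,3,1)$. For $i=0,1$, the permutations $g_i$ and $h_i$ have the
same number of fixed points and no $2$-cycles. Hence the four
characters $\chi^\lambda$ in the table agree on $g_i$ and $h_i$, while
$\sgn(h_i)=-\sgn(g_i)$.

\begin{table}[ht]
  \centering
  \renewcommand\arraystretch{1.25}
  \begin{tabular}{|c|c|c|c|c|c|}\hline
    & $\id$ & $g_0$ & $g_1$ & $g_2$ & $g_3$\\
    & $(1^n)$ & $(n)$ & $(n-1,1)$ & $(n-2,2)$ & $(n-3,2,1)$\\ \hline
    $\chi^{[n]}$ & $1$ & $1$ & $1$ & $1$ & $1$\\
    $\chi^{[n-1,1]}$ & $n-1$ & $-1$ & $0$ & $-1$ & $0$\\
    $\chi^{[n-2,2]}$ & $n(n-3)/2$ & $0$ & $-1$ & $1$ & $0$\\
    $\chi^{[n-2,1,1]}$ & $\binom{n-1}{2}$ & $1$ & $0$ & $0$ & $-1$\\ \hline
    $\sgn$ & $1$ & $\eps$ & $-\eps$ & $-\eps$ & $\eps$\\ \hline
  \end{tabular}
  \medskip
  \caption{The characters of small degree, for $n\geq 6$.}\label{values}
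\end{table}

Call $\lambda\vdash n$ \emph{generic} if
$\lambda_1,\lambda_1'\leq n-3$. The remaining partitions are the four
in Table~\ref{values} and their conjugates $[1^n]$, $[2,1^{n-2}]$,
$[2^2,1^{n-4}]$ and $[3,1^{n-3}]$. We bound the generic degrees by the
usual branching induction, as in~\cite[Section~12.7]{GM}.

\begin{lem}\label{degree}
  Let $n\geq7$ and let $\lambda\vdash n$ be generic. Then
  $d_\lambda>n(n-2)/2$, except that $[4,3]$, $[4,4]$ and their
  conjugates have degree $14$.
\end{lem}

\begin{proof}
  We may assume $\lambda_1\geq\lambda_1'$. For $n=7$ the partitions
  are $[4,3]$, $[4,2,1]$, $[4,1^3]$ and $[3,3,1]$, of degrees $14$,
  $35$, $20$ and $21$. Let $n\geq8$. If $\lambda_1=n-3$, then
  $d_\lambda$ is $n(n-1)(n-5)/6$, $n(n-2)(n-4)/3$ or $\binom{n-1}{3}$,
  and each of these is at least $\binom n2$.

  Otherwise, deleting any corner leaves a generic partition. If there
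  are at least two corners, induction gives $d_\lambda\geq14+14$ for
  $n=8$, $d_\lambda\geq14+24$ for $n=9$ (as $\lambda$ cannot contain
  both $[4,4]$ and $[2^4]$), and $d_\lambda>(n-1)(n-3)$ for $n\geq10$.
  Each bound suffices. If there is one corner, then $\lambda$ is a
  rectangle. For $n<12$ it is $[4,4]$, $[3^3]$ or $[5,5]$, and the
  last two have degree $42$. For $n\geq12$, two different generic
  partitions arise by deleting two cells, so
  $d_\lambda>(n-2)(n-4)>n(n-2)/2$.
\end{proof}

\begin{lem}\label{long}
  Let $n\geq7$ and let $\lambda\vdash n$ be generic.
  \begin{enumerate}
  \item[(a)] We have $|\chi^\lambda(g_i)|\leq1$ for all $i$, and
    $|\chi^\lambda(h_1)|\leq1$ if $n\geq9$.
  \item[(b)] The vector $(\chi^\lambda(g_0),\dots,\chi^\lambda(g_3))$
    has at most one non-zero entry, unless $\lambda$ or $\lambda'$ is
    $[n-3,3]$, $[n-3,2,1]$ or $[n-4,2,2]$. For these three partitions
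    it is $(0,0,-1,0)$, $(0,1,0,1)$ and $(0,0,-1,-1)$, respectively.
  \end{enumerate}
\end{lem}

\begin{proof}
  (a) The longest cycle has length greater than $n/2$, so the
  Murnaghan--Nakayama rule has at most one term. What remains of the
  permutation is empty or has type $(1)$, $(2)$, $(2,1)$ or $(3,1)$.
  On these types every irreducible character is $0$ or $\pm1$.

  (b) If $\chi^\lambda(g_i)\neq0$, then some cell has hook length
  $n-i$. So two non-zero entries require a cell other than $(1,1)$
  with hook length at least $n-3$. After conjugating if necessary, the
  second cell of the first row is such a cell. At most three cells lie
  outside its hook, and they include the whole first column. As
  $\lambda$ is generic, it is $[n-3,3]$ if that column has two cells,
  and $[n-3,2,1]$ or $[n-4,2,2]$ if it has three. The stated values
  follow by removing the single rim hook, where there is one.
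\end{proof}

The last two lemmas deal with equality. They apply to both kinds of
intersection.

\begin{lem}\label{parity}
  Let $n\geq7$, and let $\F$ be intersecting with $a_\lambda=0$ for
  all generic $\lambda$. Then
  \[
    a_{[2,1^{n-2}]}=a_{[1^n]}+a_{[3,1^{n-3}]}
    \qquad\text{and}\qquad a_{[2^2,1^{n-4}]}=a_{[1^n]}.
  \]
\end{lem}

\begin{proof}
  For $i=0,1$, subtract~\eqref{zero} for $h_i$ from~\eqref{zero} for
  $g_i$. The terms of the four partitions in Table~\ref{values}
  cancel, and those of their conjugates are doubled. Hence
  $\sum_\lambda a_{\lambda'}\chi^\lambda(g_i)=0$, summed over the four
  partitions in the table. These are the two equations.
\end{proof}

For $n=6$ the generic partitions are $[3,3]$, its conjugate $[2^3]$,
and $[3,2,1]$. None of them is a hook, so their characters vanish on
$g_0$. On $(\id,h_0,g_1,g_3)$ we have the values
\begin{equation}\label{six}
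  \chi^{[3,3]}:\ (5,2,0,1),\qquad
  \chi^{[2^3]}:\ (5,2,0,-1),\qquad
  \chi^{[3,2,1]}:\ (16,-2,1,0).
\end{equation}

\begin{lem}\label{eight}
  Let $\F\subseteq\sym(6)$ be intersecting, with $\id\in\F$ and
  $a_{[3,2,1]}=0$. Then the $3$-cycles in $\F$ are either
  \emph{(I)} the eight $3$-cycles on some $4$-set, or
  \emph{(II)} the eight $3$-cycles that move two given points.
\end{lem}

\begin{proof}
  All hook lengths of $[3,2,1]$ are odd, so its character vanishes on
  permutations with a cycle of even length. The types $(3,3)$ and
  $(5,1)$ are derangements and do not occur in $\F$. The character is
  $16$ on the identity and $-2$ on $3$-cycles, and its sum over $\F$
  is zero. So $\F$ contains exactly eight $3$-cycles.

  Two $3$-cycles whose supports share at most one point have a
  quotient of type $(3,3)$ or $(5,1)$. Hence the distinct supports
  pairwise share two points, so they lie in a $4$-set or contain a
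  common pair. In either case only eight $3$-cycles are available.
\end{proof}

\section{Proof of Theorem~\ref{setwise}}\label{proof-setwise}

The case $n=2$ is trivial. For $n\geq3$ we apply Lemma~\ref{ratio}
with
\[
  m_\lambda=d_\lambda+(n-1)\,\chi^\lambda(g_0)
   +\frac{n(n-3)}{2}\,\chi^\lambda(y).
\]
Here $g_0$ is an $n$-cycle, and for $n\geq6$ we let $y$ be whichever
of $g_1$ and $h_1$ is even. (Even classes were used to control
conjugate partitions in~\cite{EFP}; see also~\cite{Ralt}.) Since
$m_{[n]}=\binom n2$, the bound follows once every $m_\lambda\geq0$.

For $n=3,4,5$ we take $y$ of type $(n-1,1)$; its weight is zero when
$n=3$. With the partitions in decreasing lexicographic order, the
$m_\lambda$ are $(3,0,3)$, $(6,0,0,6,0)$ and $(10,0,0,10,10,0,0)$.
This settles $n\leq5$.

For $n\geq6$, Table~\ref{values} gives
\begin{gather*}
  m_{[n-1,1]}=m_{[n-2,2]}=m_{[2^2,1^{n-4}]}=0,\qquad
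  m_{[2,1^{n-2}]}=(1-\eps)(n-1)\geq0,\\
  m_{[n-2,1,1]}=\binom n2>0,\qquad
  m_{[1^n]}=m_{[3,1^{n-3}]}=\binom{n-1}{2}+\eps(n-1)>0.
\end{gather*}

\begin{lem}
  If $n\geq6$ and $\lambda$ is generic, then $m_\lambda>0$.
\end{lem}

\begin{proof}
  Let $n\geq8$, so that $|\chi^\lambda(g_0)|,|\chi^\lambda(y)|\leq1$.
  If $\lambda$ is a hook, then
  $d_\lambda\geq\binom{n-1}{3}\geq\binom n2$, which exceeds the sum of
  the two weights. Otherwise $\chi^\lambda(g_0)=0$, and
  Lemma~\ref{degree} suffices. Its exceptions $[4,4]$ and $[2^4]$ have
  no hook of length $7$, so their characters vanish on $y$ as well.

  For $n=7$, both $g_0$ and $y$ are even. The characters of $[4,3]$,
  $[4,2,1]$, $[4,1^3]$ and $[3,3,1]$ take the values $2,-1,2,0$ on
  $y$, so these partitions and their conjugates have
  $m_\lambda=42,21,42,21$. For $n=6$, use~\eqref{six}.
\end{proof}

This proves that $|\F|\leq2(n-2)!$. Now let $n\geq6$ and
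$|\F|=2(n-2)!$. By Lemma~\ref{ratio}, $a_\lambda=0$ for every generic
$\lambda$ and for $[n-2,1,1]$, $[1^n]$ and $[3,1^{n-3}]$.

\subsection{Subcase 1: $n\geq7$}

Lemma~\ref{parity} gives $a_{[2,1^{n-2}]}=a_{[2^2,1^{n-4}]}=0$. Only
$[n]$, $[n-1,1]$ and $[n-2,2]$ remain, as required.

\subsection{Subcase 2: $n=6$}

We show that $\F$ is a coset of the stabilizer of a $2$-set. The
derangements have types $(6)$, $(5,1)$ and $(3,3)$. Since
$a_{[1^6]}=0$, every translate of $\F$ has $24$ even and $24$ odd
members. Lemma~\ref{eight} applies to every translate that contains
the identity.

Suppose that one of these is of kind (II), with given points $1$ and
$2$. Multiplying it by $(1\,2)$ gives a translate that contains all
five transpositions $(1\,x)$. Multiplication by a suitable $(1\,x)$
splits a fixed point off a $6$-cycle, joins the $4$-cycle of a
permutation of type $(4,1,1)$ to a fixed point, or joins the $2$-cycle
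of a permutation of type $(3,2,1)$ to another cycle. Each result is a
derangement. So the odd members of this translate are transpositions
or have type $(2,2,2)$. Any two of the latter share a $2$-cycle, since
otherwise their product has type $(3,3)$. A given one shares a
$2$-cycle with only six others. This leaves at most $15+7<24$ odd
members, a contradiction.

Thus only kind (I) occurs. We may assume that $\F$ contains the
identity and the $3$-cycles on $K=\{1,2,3,4\}$. Write
$K=\{i,j,k,l\}$ and $c=(i\,j\,k)$. The translate $c^{-1}\F$ contains
$c^{-1}$ and $c^{-1}(i\,j\,l)=(j\,l\,k)$, so its $4$-set is also $K$.
Hence $\F$ contains every product of two $3$-cycles on $K$, and so
$\alt(K)\subseteq\F$.

Let $P=\{5,6\}$. If $\pi\in\F$ is even, then $\pi\alt(K)$ contains no
derangement. This coset consists of all even permutations that agree
with $\pi$ at $5$ and $6$, and these include a $5$-cycle unless
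$\pi(P)=P$. So the $24$ even members of $\F$ form the stabilizer $H$
of $P$ in $\alt(6)$. If $\pi\in\F$ is odd, then $\pi H$ contains no
derangement. It consists of all odd permutations that map $P$ to
$\pi(P)$, and these include a $6$-cycle unless $\pi(P)=P$. Therefore
$\F$ is the stabilizer of $P$. \qed

\section{Proof of Theorem~\ref{pointwise}}\label{proof-pointwise}

\subsection{Subcase 1: $n\geq7$}

We apply Lemma~\ref{ratio} with
\begin{equation}\label{weights}
  m_\lambda=d_\lambda+\frac{n-2}{2}\,\chi^\lambda(g_0)
  +\frac n2\,\chi^\lambda(g_2)
  +\frac{n(n-2)}{2}\bigl(\chi^\lambda(g_1)+\chi^\lambda(g_3)\bigr).
\end{equation}
Table~\ref{values} gives
\begin{gather*}
  m_{[n]}=n(n-1),\qquad m_{[n-1,1]}=m_{[n-2,2]}=m_{[n-2,1,1]}=0,\qquad
  m_{[2,1^{n-2}]}=n-1+\eps,\\
  m_{[1^n]}=1-\eps,\qquad
  m_{[2^2,1^{n-4}]}=(1+\eps)\frac{n(n-3)}{2},\qquad
  m_{[3,1^{n-3}]}=(1-\eps)\binom{n-1}{2}.
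\end{gather*}
All of these are non-negative, and $m_{[2,1^{n-2}]}>0$.

\begin{lem}\label{positive}
  If $\lambda$ is generic and is neither $[3,2,2]$ nor $[4,4]$, then
  $m_\lambda>0$.
\end{lem}

\begin{proof}
  For $\lambda=[n-4,2,2]$, Lemma~\ref{long} gives
  \[
    m_\lambda=\frac{n(n-1)(n-4)(n-5)}{12}-\binom n2,
  \]
  which is positive for $n\geq8$. For every other generic $\lambda$,
  the same lemma gives $m_\lambda\geq d_\lambda-n(n-2)/2$. For the
  conjugates of $[n-3,2,1]$ and $[n-4,2,2]$ this holds because their
  two non-zero values have opposite signs. Now apply
  Lemma~\ref{degree}. Its exceptions $[4,3]$, $[2^3,1]$ and $[2^4]$
  have $m_\lambda=14-\frac72$, $14+\frac72$ and $14+24$.
\end{proof}

The bound $|\F|\leq(n-2)!$ follows for $n\geq9$. For $n=7,8$ we follow
Deza and Frankl~\cite{DF} and use the group $G=\agl(1,n)$ of affine
maps of the field of order $n$. Its non-identity elements are
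derangements. Giving each of them weight $1$ in Lemma~\ref{ratio}
produces the coefficients
$\widetilde m_\lambda=\sum_{g\in G}\chi^\lambda(g)$. These are
non-negative, being $|G|$ times the dimension of a space of $G$-fixed
vectors. As $\widetilde m_{[n]}=n(n-1)$, the bound follows again.

The non-identity elements of $G$ have types $(7)$, $(6,1)$, $(3,3,1)$
and $(2^3,1)$ when $n=7$, and $(7,1)$ and $(2^4)$ when $n=8$. In each
case seven of them are involutions. The characters of $[3,2,2]$ and
$[4,4]$ take the values $3$ and $6$, respectively, on the involutions,
and vanish on the other types. So $\widetilde m_{[3,2,2]}=42$ and
$\widetilde m_{[4,4]}=56$ are positive.

Now let $n\geq7$ and $|\F|=(n-2)!$. By what we have just shown,
$a_{[3,2,2]}=0$ if $n=7$, and $a_{[4,4]}=0$ if $n=8$. With the
weights~\eqref{weights}, equation~\eqref{identity} becomes
$\sum_{\lambda\neq[n]}m_\lambda a_\lambda=0$, and every term is
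non-negative. By Lemma~\ref{positive}, $a_\lambda=0$ for all generic
$\lambda$. Also $a_{[2,1^{n-2}]}=0$, so Lemma~\ref{parity} gives
\[
  a_{[1^n]}=a_{[3,1^{n-3}]}=a_{[2^2,1^{n-4}]}=0.
\]
Only the four partitions in the theorem remain.

\subsection{Subcase 2: $n=6$}

Give $h_0$, $g_1$ and $g_3$ the weights $5$, $9$ and $15$. By
Table~\ref{values} and~\eqref{six},
\[
  m_{[6]}=m_{[3,1^3]}=m_{[3,3]}=30,\qquad m_{[3,2,1]}=15,
\]
and every other $m_\lambda$ is zero. Hence $|\F|\leq24$.

Suppose that equality holds, and translate so that $\id\in\F$. Then
Lemma~\ref{eight} applies, and $\chi^{[3,3]}$ sums to zero over $\F$.
This character is $1$ on transpositions and double transpositions, and
$-1$ on $3$-cycles. Since $5-8+15\neq0$, the family must also contain
a $4$-cycle $\tau$. Let $K$ be its support.

Suppose that a $3$-cycle $c\in\F$ moves a point outside $K$. By
Lemma~\ref{eight}, also $c^{-1}\in\F$. Each of $c$ and $c^{-1}$ shares
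at most one fixed point with $\tau$, so it agrees with $\tau$ at a
moved point. That point and its image lie in both supports, which have
at most two points in common. As $c$ and $c^{-1}$ agree at no moved
point, $\tau$ interchanges these two points. This is impossible for a
$4$-cycle. So $\F$ contains the eight $3$-cycles on $K$.

Any $\pi\in\F$ has at least $16$ agreements in total with these eight.
A fixed point of $\pi$ outside $K$ contributes $8$, a point $i\in K$
with $\pi(i)\in K$ contributes $2$, and other points contribute
nothing. If $\pi$ fixes exactly one point outside $K$, the total is
$8+3\cdot2=14$. If it fixes none, the total is at most $8$. Therefore
$\F=\sym(K)$, the pointwise stabilizer of a $2$-set.

\subsection{Subcase 3: $n=5$}

Let $|\F|\geq6$ and $\id\in\F$. The other members are transpositions
and $3$-cycles. If the supports of two members together cover at least
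four points, then these members agree at a moved point. So they have
the form $(i\,j\,k)$ and $(i\,j\,l)$.

Suppose that this occurs, say for $(1\,2\,3)$ and $(1\,2\,4)$, and let
$\pi\neq\id$ be a further member. If its support lies in $\{1,2,3\}$
or in $\{1,2,4\}$, comparison with the other $3$-cycle gives
$\pi=(1\,2)$. Otherwise $\pi$ is a $3$-cycle that agrees with each of
the two at a moved point. No $3$-cycle combines one of $2\mapsto3$,
$3\mapsto1$ with one of $2\mapsto4$, $4\mapsto1$. So $\pi(1)=2$ and
$\pi=(1\,2\,5)$. This gives $|\F|\leq5$, a contradiction.

Hence any two supports cover at most three points. Then either all
supports lie in one $3$-set, or they are $2$-sets through a common
point. The second alternative gives $|\F|\leq5$ again. So $|\F|=6$ and
$\F$ is the pointwise stabilizer of a $2$-set. \qed

\section{Further work}

For $n=6$, Section~\ref{proof-setwise} determines the maximum
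$2$-setwise intersecting families, and Ellis~\cite{Ellis} treats large
$n$. The classification for all $n$ is asked for in~\cite{MR,CDFL}. In
view of the examples for $n=4$ and $n=5$, it takes the following form.

\begin{prob}
  For $n\geq6$, is every $2$-setwise intersecting family of size
  $2(n-2)!$ a coset of the stabilizer of a $2$-set?
\end{prob}

It would also be useful to know how far the two observations in the
introduction extend.

\begin{prob}
  Is there a similarly short weighting that gives the bound $(n-3)!$
  for $3$-pointwise intersecting families for all $n\geq7$?
\end{prob}

\end{document}
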